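\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\V{\mathbf V}
\def\C{\mathcal C}

\begin{document}
\title{Partitioning $r$-colored hypergraphs into monochromatic tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the edges of a large complete $k$-uniform hypergraph with $r\ge2$ colors, where $k\ge3$.
We show that its vertex set can be partitioned into at most $18r\log(kr)$ monochromatic tight cycles.
For every fixed $k$ this is best possible up to a constant factor: we construct colorings that need $\Omega_k(r\log r)$ tight cycles, or even tight paths.
The best previous upper bound, due to Bandyopadhyay and Lo, was a polynomial in $r$ whose degree is exponential in $k$.
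\end{abstract}

\maketitle

\section{Introduction}

Partitioning an edge-colored complete graph into few monochromatic pieces is a classical theme of Ramsey theory, surveyed in~\cite{Gy}.
Bessy and Thomass\'e~\cite{BT} proved Lehel's conjecture that two cycles suffice for two colors.
For $r$ colors, Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} showed that $O(r^2\log r)$ cycles suffice, and conjectured that $r$ do.
Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} reduced the bound to $100r\log r$ for large graphs.
The conjecture was disproved by Pokrovskiy~\cite{Po}, and Li and Wang~\cite{LW} recently gave superlinear lower bounds for path partitions.

This paper concerns $k$-uniform hypergraphs ($k$-graphs) with $k\ge3$.
An \emph{$r$-coloring} of the complete $n$-vertex $k$-graph $K_n^{(k)}$ is a coloring of its edges with at most $r$ colors.
A \emph{tight path} is a sequence of distinct vertices, with the sets of $k$ consecutive vertices as its edges.
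A \emph{tight cycle} is defined in the same way from a cyclic sequence of at least $k$ vertices, so a single edge counts as a tight cycle.\footnote{Many papers also accept smaller sets of vertices as cycles. Our upper bound does not use such sets, and our lower bound allows them.}
Let $f_k(r)$ be the least $m$ such that, for all sufficiently large $n$, every $r$-coloring of $K_n^{(k)}$ admits a partition of the vertex set into at most $m$ monochromatic tight cycles.

Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} proved a conjecture of Gy\'arf\'as~\cite{Gy} by showing that a number of cycles depending only on $k$ and $r$ suffices for every $n$.
Their bound is of tower type.
Bandyopadhyay and Lo~\cite{BL} then bounded $f_k(r)$ by a polynomial in $r$ of degree exponential in $k$.
Much smaller bounds are known for related questions.
S\'ark\"ozy~\cite{Sa} obtained $50rk\log(rk)$ for loose cycles, and $r$ tight paths suffice in the countably infinite complete $k$-graph~\cite{ESSS}.
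For two colors, Pfenninger~\cite{Pf}, building on work with Lo~\cite{LP}, showed that two disjoint monochromatic tight cycles cover all but $o(n)$ vertices.

\subsection{Main result}
We determine the order of growth of $f_k(r)$ in every uniformity $k\ge3$.
Logarithms are natural.

\begin{theorem}\label{thm:main}
For every $k\ge3$ we have $f_k(r)=\Theta_k(r\log r)$.
\end{theorem}

The upper bound extends the theorem of~\cite{GRSS} to tight cycles.

\begin{theorem}\label{thm:upper}
Let $k\ge3$ and $r\ge2$, and let $n$ be sufficiently large.
In every $r$-coloring of $K_n^{(k)}$, the vertex set can be partitioned into at most $18r\log(kr)$ monochromatic tight cycles.
\end{theorem}

The lower bound holds even if we use paths and may leave a small proportion of the vertices uncovered.
In particular, no bound linear in $r$ is possible for any $k\ge3$.

\begin{theorem}\label{thm:lower}
Let $k\ge3$, let $r$ be sufficiently large in terms of $k$, and let $n$ be sufficiently large in terms of $k$ and $r$.
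There is an $r$-coloring of $K_n^{(k)}$ in which every family of at most $r\log r/(2^{k+4}k^2)$ vertex-disjoint monochromatic tight paths leaves at least $\frac12r^{-1/(2k+2)}n$ vertices uncovered.
\end{theorem}

Our proof of Theorem~\ref{thm:upper} uses compactness and gives no explicit bound on $n$.
We also leave open the dependence on $k$.

\begin{problem}
For fixed $r\ge3$, is $f_k(r)$ bounded independently of $k$?
\end{problem}

\subsection{Proof ideas}
By a theorem of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}, one can greedily cover all but $\e n$ vertices with $O(r\log(1/\e))$ monochromatic tight cycles.
The main task is to remove the dependence on $\e$.
We adapt the strategy by which Han~\cite{Han} covered $3$-graphs of minimum codegree $n/3+o(n)$ with two tight paths.
There, a leftover vertex is absorbed by \emph{exchanging} it with a vertex that is reachable from it, and the number of paths is bounded by the number of \emph{tight components} in use.

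\subsubsection{Absorption}
Two vertices $v,w$ can be exchanged along a $(k-1)$-tuple $T$ if both $Tv$ and $Tw$ lie in components that we have chosen.
A coloring may have a great many components, but the edges through one $(k-1)$-tuple lie in at most $r$ of them.
We show that the at most $3r$ components through three random tuples allow almost all pairs of vertices to be exchanged, with a capacity that is polynomial in $1/(kr)$.
So we can stop the greedy process after $O(r\log(kr))$ steps and complete a perfect fractional matching by exchanges.

The last $o(n)$ vertices are covered by the scheme of~\cite{EGP,BCFPS}, using a cycle that tolerates the removal of many vertices.
For this we sharpen the absorption lemma of~\cite{BCFPS} so that it uses only $r$ cycles.

\subsubsection{Connection}
As in \L uczak's connected matching method~\cite{Lu}, each component used by the fractional matching gives one cycle.
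We define the components in an ultraproduct, in the setting of Elek and Szegedy~\cite{ES}.
This replaces the regular slices of~\cite{ABCM,Han} and turns all exceptional sets into null sets.

\subsubsection{The lower bound}
We build a coloring in which a typical vertex avoids any $m$ given components with probability $e^{-O_k(m/r)}$, once we discard components whose edges all meet a small set.
The color of an edge is computed in $k$ stages, and stage $i$ ensures this behavior for the $i$th vertex of the edge.

\medskip
From now on $k\ge3$ and $r\ge2$, and all paths and cycles are tight.
We write $\chi$ for the coloring and denote concatenation of tuples by juxtaposition.
For a function $y$ on the vertices and $e=(e_1,\dots,e_k)$, put $y(e)=\sum_iy(e_i)$.
The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, $k$ and $r$.
Section~2 contains the absorbing lemma.
In Section~3 we state a cycle cover lemma and deduce Theorem~\ref{thm:upper}.
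Sections~4--7 prove the cycle cover lemma, and Section~8 proves Theorem~\ref{thm:lower}.

\section{Absorption}

We use the theorem of Erd\H os on complete partite hypergraphs in the following form.

\begin{lemma}[\cite{Er}]\label{lem:erdos}
Given $j,L\in\mathbb N$ and $d>0$, there exists $N$ such that the following holds.
If $X_1,\dots,X_j$ are finite sets of size at least $N$, then every subset of $X_1\times\dots\times X_j$ of density at least $d$ contains a product $Y_1\times\dots\times Y_j$ of pairwise disjoint sets of size $L$.
\end{lemma}

The $X_i$ need not be disjoint or equally large: pass to random subsets of equal size, find a product with sides of size $jL$, and shrink the sides.
The next proposition is a standard application of dependent random choice (see~\cite{FS}).

\begin{proposition}\label{prop:drc}
Given $d>0$, there exists $\xi>0$ such that the following holds.
Let $\Omega=X_1\times\dots\times X_k$ be finite and nonempty, and let $G_0\subseteq\Omega$ have density at least $d$.
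Write $e\sim f$ if $\{e_1,f_1\}\times\dots\times\{e_k,f_k\}\subseteq G_0$.
Then there is $G\subseteq G_0$ with $|G|\ge\xi|\Omega|$ such that for all $e,f\in G$, at least $\xi|\Omega|^3$ triples $(g_1,g_2,g_3)$ satisfy $e\sim g_1\sim g_2\sim g_3\sim f$.
\end{proposition}

\begin{proof}
By $k$ applications of Cauchy--Schwarz, the relation $\sim$ has density at least $\kappa:=d^{2^k}$ in $\Omega^2$.
Call an ordered pair \emph{poor} if it has fewer than $\kappa^2|\Omega|/24$ common neighbors.
Let $N$ be the neighborhood of a random element of $\Omega$, and let $b$ be the number of poor pairs in $N^2$.
Then $\mathbb E(|N|^2-12b)\ge\kappa^2|\Omega|^2/2$, so we can fix $N$ with $|N|\ge\kappa|\Omega|/2$ and $b\le|N|^2/12$.
Let $G$ consist of the elements of $N$ with at most $|N|/3$ poor partners in $N$.
Then $G\subseteq G_0$ and $|G|\ge3|N|/4$.
For $e,f\in G$, at least $|N|/3$ elements $g_2$ form a poor pair with neither $e$ nor $f$.
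Thus $\xi=(\kappa/6)(\kappa^2/24)^2$ works.
\end{proof}

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
There exists $\eta=\eta(k,r)>0$ such that the following holds.
Let $W$ and $Z$ be disjoint sets with $|Z|\le\eta|W|$.
In every $r$-coloring of the complete $k$-graph on $W\cup Z$, the set $Z$ is covered by at most $r$ vertex-disjoint monochromatic cycles.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $j=0,\dots,r$.
\begin{itemize}
\item[$(*_j)$] For every $\sigma>0$ there is $\eta=\eta_j(\sigma)>0$ with the following property.
Let $|Z|\le\eta|W|$, let $P$ be a set of $j$ colors, and let $I\subseteq W^{k-1}$ be a set of at least $\sigma|W|^{k-1}$ tuples, each with distinct entries.
Suppose that for every $z\in Z$, at most $\eta|W|^{k-1}$ tuples $S\in I$ have $\chi(Sz)\notin P$.
Then $Z$ is covered by at most $j$ disjoint monochromatic cycles in $W\cup Z$.
\end{itemize}
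We may always assume $Z\ne\emptyset$, so that $|W|\ge1/\eta$.
The lemma then follows from $(*_r)$ with $\sigma=1/2$ and $I$ the set of all tuples with distinct entries.
For $j=0$ take $\eta=\sigma/2$, which forces $Z=\emptyset$.

Let $j\ge1$.
Take $\xi$ from Proposition~\ref{prop:drc} with $d=\sigma/(2r)$, put $\eta'=\eta_{j-1}(\xi/4)$, and choose
\[
\eta\ll1/N\ll\theta\ll1/m\ll\eta',\xi,\sigma.
\]

\noindent\textbf{Case 1.} $|Z|\le N$.

At least $\sigma|W|^{k-1}/2$ tuples $S\in I$ have $\chi(Sz)\in P$ for all $z\in Z$, and at least an $r^{-N}$ fraction of them share the same vector $(\chi(Sz))_{z\in Z}$.
By Lemma~\ref{lem:erdos}, the latter tuples contain a product $K$ of $k-1$ disjoint $N$-sets.
If $z_1,\dots,z_p$ are the vertices that have a given color in this vector, then $S_1z_1\cdots S_pz_p$ is a cycle of that color for any disjoint $S_1,\dots,S_p\in K$.
Since $K$ contains $N$ disjoint tuples, we obtain at most $j$ disjoint cycles covering $Z$.

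\medskip
\noindent\textbf{Case 2.} $|Z|>N$.

Let $\Omega=W^{k-1}\times Z$.
For some $c\in P$, the set $G_0$ of tuples of color $c$ in $I\times Z$ has density at least $\sigma/(2r)$ in $\Omega$.
Take $G\subseteq G_0$ from Proposition~\ref{prop:drc}.
Let $I'\subseteq I$ be the set of $S$ such that $Sz\in G$ for at least $\xi|Z|/2$ vertices $z$.
Then $|I'|\ge\xi|W|^{k-1}/2$.
Put
\[
L(z)=\{S\in I':\chi(Sz)=c\},\qquad Z'=\{z\in Z:|L(z)|\ge\eta'|W|^{k-1}/4\}.
\]
We cover $Z'$ by one cycle $C$ of color $c$, which is taken to be empty if $Z'$ is.

Let $N_1=\lceil8m/\eta'\rceil$.
Given $N_1$ vertices $z\in Z'$, a random $S\in W^{k-1}$ lies on average in at least $2m$ of their sets $L(z)$, so it lies in at least $m$ of them with probability at least $m/N_1$.
Hence some $m$ of these sets share at least $\theta|W|^{k-1}$ tuples.
Remove such $m$-sets from $Z'$ while possible, and split the rest into singletons.
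This partitions $Z'$ into $p\le|Z|/m+N_1\le2|Z|/m$ \emph{groups} $A$, each with $|A|\le m$ and $|\bigcap_{z\in A}L(z)|\ge\theta|W|^{k-1}$.

We now make two rounds of choices, always avoiding the vertices chosen earlier.
In total we choose at most $5p\le10|Z|/m$ vertices of $Z$ and at most $k(m+5)p\le4k\eta|W|$ vertices of $W$.
The chosen vertices of $Z$ may belong to any group.

First consider each group $A$ in turn.
The tuples $Sx\in G$ with $S\in\bigcap_{z\in A}L(z)$ that avoid the earlier choices have density at least $(\theta/2)(\xi/4)$ in $\Omega$.
By Lemma~\ref{lem:erdos} we can choose a product $K_A\subseteq\bigcap_{z\in A}L(z)$ of disjoint $(m+2)$-sets and distinct $a,b\in Z$ with $K_A\times\{a,b\}\subseteq G$.
Fix disjoint tuples $e_A\in K_A\times\{a\}$ and $f_A\in K_A\times\{b\}$.

Next order the groups cyclically.
Whenever $A'$ follows $A$, choose $g_1,g_2,g_3$, on $3k$ distinct new vertices, with $f_A\sim g_1\sim g_2\sim g_3\sim e_{A'}$.
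This is possible, because the proportion of triples in $\Omega^3$ with a repeated or previously chosen vertex is $O_k(1/m)<\xi$.
By the definition of $\sim$, the sequence $f_Ag_1g_2g_3e_{A'}$ is a path of color $c$.

Finally, let $z_1,\dots,z_h$ be the vertices of a group $A$ that were not chosen in either round.
For disjoint $S_1,\dots,S_h\in K_A$ avoiding $e_A$ and $f_A$, the sequence $e_AS_1z_1\cdots S_hz_hf_A$ is a path of color $c$.
Together these paths form the cycle $C$.

Put $W''=W\setminus V(C)$, $Z''=Z\setminus V(C)$ and $I''=I'\cap(W'')^{k-1}$.
As $|W''|\ge(1-4k\eta)|W|$, we have $|I''|\ge(\xi/4)|W''|^{k-1}$ and $|Z''|\le\eta'|W''|$.
Each $z\in Z''$ lies outside $Z'$, so at most $(\eta+\eta'/4)|W|^{k-1}\le\eta'|W''|^{k-1}$ tuples $S\in I''$ have $\chi(Sz)\notin P\setminus\{c\}$.
By $(*_{j-1})$, at most $j-1$ further cycles cover $Z''$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

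The next lemma is proved in Section~7.
Its point is that the number of cycles does not depend on $\e$.

\begin{lemma}[Cycle Cover Lemma]\label{lem:cover}
Given $\e>0$, let $n$ be sufficiently large.
Every $r$-coloring of $K_n^{(k)}$ contains at most $8r\log(kr)+15r$ vertex-disjoint monochromatic cycles that together cover all but at most $\e n$ vertices.
\end{lemma}

We also use that $k$-graphs of bounded degree have linear Ramsey numbers.

\begin{theorem}[see \cite{CFS}]\label{thm:ramsey}
Given $\Delta$, there exists $D=D(\Delta,k,r)$ such that the following holds.
If $H$ is a $k$-graph in which each vertex lies in at most $\Delta$ edges, and $n\ge D|V(H)|$, then every $r$-coloring of $K_n^{(k)}$ contains a monochromatic copy of $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta$ from Lemma~\ref{lem:abs} and choose $1/n\ll\e\ll c,\eta$, where $c\ll1$.

\noindent\textbf{Reserve a flexible cycle.}
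Let $N=\lfloor cn\rfloor$.
Let $H$ be the $k$-graph on $\mathbb Z_{2N}$ whose edges are the $k$-sets contained in an interval of $2k$ consecutive elements.
Its degrees are bounded in terms of $k$, so Theorem~\ref{thm:ramsey} gives a monochromatic copy of $H$.
Let $W$ be the set of its $N$ odd vertices.
After the deletion of any subset of $W$, the remaining vertices of $H$ form a cycle in their cyclic order.

\noindent\textbf{Cover most of the other vertices.}
Apply Lemma~\ref{lem:cover} to the vertices outside $H$.
We get at most $8r\log(kr)+15r$ cycles, which leave a set $Z$ of size at most $\e n\le\eta|W|$.

\noindent\textbf{Absorb the rest.}
By Lemma~\ref{lem:abs}, at most $r$ disjoint monochromatic cycles in $W\cup Z$ cover $Z$.
What remains of $H$ is one more cycle.
As $\log(kr)\ge\log6>1.7$, the total number of cycles is at most $8r\log(kr)+17r\le18r\log(kr)$.
\end{proof}

\section{Ultraproducts and tight components}\label{sec:limit}

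\subsection{The limit coloring}
In Sections~4--6 we fix an $r$-coloring $\chi_n$ of the complete $k$-graph on $[n]$ for each $n$ in an infinite set, and a nonprincipal ultrafilter on this set.
A statement holds for \emph{most $n$} if the set of $n$ satisfying it is in the ultrafilter, and limits are taken along the ultrafilter.
We view $\chi_n$ as a symmetric function on $[n]^k$, giving color $1$ to tuples with a repeated entry.

Let $\V$ be the ultraproduct of the sets $[n]$.
Sets $A_n\subseteq[n]^j$ define the \emph{internal} set $[A_n]\subseteq\V^j$ of those sequences of tuples that lie in $A_n$ for most $n$.
Each $\V^j$ carries a probability measure $\mu$, the Loeb measure, with the following standard properties (see~\cite{ES}).
\begin{itemize}
\item We have $\mu([A_n])=\lim|A_n|/n^j$, and every measurable set differs from an internal set by a null set.
\item The limit of uniformly bounded functions on $[n]^j$ is measurable, and its integral is the limit of their averages.
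\item The measures are preserved by permutations of coordinates and by coordinate projections, and Fubini's theorem holds for $\V^{i+j}=\V^i\times\V^j$.
\end{itemize}
All integrals are with respect to $\mu$.
The $\chi_n$ define a symmetric coloring $\chi:\V^k\to[r]$ with internal color classes.

\subsection{Components}
For a $k$-tuple $e$, let $e^{i,v}$ be obtained by replacing its $i$th entry with $v$.
For $k$-tuples $e,f$ over $[n]$ or $\V$, write $e\to f$ if all $k+1$ tuples of $k$ consecutive entries of $ef$ have the same color.
An \emph{$s$-walk} from $e$ to $f$ is a sequence $(g_1,\dots,g_s)$, $s\ge1$, with $e\to g_1\to\dots\to g_s\to f$.
For $e,f\in\V^k$, let $w_s(e,f)$ be the measure of the set of these walks.

\begin{lemma}\label{lem:comp}
Up to a null set, $\V^k$ has a partition into at most countably many monochromatic sets of positive measure, called \emph{components}, with the following properties.
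\begin{enumerate}
\item[(a)] For each $i\in[k]$ and almost every $(e,v)$ with $\chi(e^{i,v})=\chi(e)$, the tuples $e$ and $e^{i,v}$ lie in the same component.
\item[(b)] For each $i\in[k]$ and almost every choice of the entries $e_j$, $j\ne i$, there are at most $r$ components whose union contains $e$ for almost every $e_i$.
\item[(c)] For each component $A$ and almost every $(e,f)\in A^2$, there is $s$ with $w_s(e,f)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{resample} entry $i$ of $e$ is to replace it by a random $v$, conditioned on $\chi(e^{i,v})=\chi(e)$.
By Fubini's theorem this event has positive measure for almost every $e$.
For $h\in L^2(\V^k)$, let $P_ih(e)$ be the expected value of $h$ after this resampling.
The operator $P_i$ is self-adjoint and idempotent, so it is an orthogonal projection.

Call a measurable set $A$ \emph{closed} if $P_i1_A=1_A$ for all $i$.
Equivalently, $1_A(e)=1_A(e^{i,v})$ for all $i$ and almost all $(e,v)$ with $\chi(e^{i,v})=\chi(e)$.
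The closed sets form a $\sigma$-algebra that contains the color classes.
The components will be its atoms.

Resampling entries $1,\dots,k$ in turn corresponds to the operator $P=P_1\cdots P_k$.
For almost every $e$, the resulting tuple has a density supported on $\{f:e\to f\}$.
Put
\[
D(e)=\{f:w_s(e,f)>0\text{ for some }s\}.
\]
Running this process twice shows that $\mu(D(e))>0$ for almost every $e$.

We claim that $D=D(e)$ is closed.
Since $w_{s+1}(e,g)=\int w_s(e,f)1_{f\to g}\,df$, the pairs $(f,g)$ with $f\in D$, $g\notin D$ and $f\to g$ form a null set.
So $P1_D=1$ almost everywhere on $D$, and $\|P1_D\|_2\ge\|1_D\|_2$.
An orthogonal projection strictly decreases the norm of each vector that it does not fix.
Hence $P_k,\dots,P_1$ all fix $1_D$, as claimed.

On the other hand, let $A$ be closed.
Along a walk the entries are replaced one at a time without changing the color.
So for almost every $e\in A$ we have $D(e)\subseteq A$ up to a null set.
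If the atomless part of our $\sigma$-algebra had positive measure, we could split it, for every $j$, into finitely many closed sets of measure at most $1/j$.
Almost every $e$ in this part would then have $\mu(D(e))=0$, a contradiction.
Thus the atoms partition $\V^k$ up to a null set.

There are at most countably many atoms, which gives (a), and (b) follows from (a) by Fubini's theorem.
For almost every $e$ in an atom $A$, the set $D(e)$ is closed, has positive measure and lies in $A$, so it equals $A$ up to a null set.
This gives (c).
\end{proof}

\section{Reachability}

A bounded measurable function $z:\V\to\mathbb R$ is \emph{admissible} for a family $\C$ of components if $z(e)\ge0$ for almost every $e\in\bigcup\C$.
The next lemma is the dual form of the statement that few components support a perfect fractional matching.

\begin{lemma}\label{lem:frac}
There is a family $\C$ of at most $8r\log(kr)+15r$ components such that $\int z\ge0$ for every $z$ admissible for $\C$.
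\end{lemma}

We start with the greedy step, which is a fractional counterpart of the result of~\cite{ABCM} mentioned in the introduction.

\begin{proposition}\label{prop:greedy}
For every measurable $g:\V\to[0,1]$ there are a component $A$ and a measurable function $\ell$ with $0\le\ell\le g$ and $\int\ell\ge\frac1r\int g$, such that $\int\ell z\ge0$ for every $z$ admissible for $\{A\}$.
\end{proposition}

\begin{proof}
We may assume that $\beta:=\int g>0$.
The functions admissible for $\{A\}$ form a convex cone $\mathcal Z_A$, and $\{\ell:0\le\ell\le g\}$ is convex and weakly compact in $L^2(\V)$.
The expression $\int\ell(1+z)$ is affine and continuous in each variable, so the minimax theorem~\cite{Si} gives
\[
\max_{0\le\ell\le g}\ \inf_{z\in\mathcal Z_A}\int\ell(1+z)=\inf_{z\in\mathcal Z_A}\int g\max\{1+z,0\}.
\]
The inner infimum on the left is $\int\ell$ if $\int\ell z\ge0$ for all $z\in\mathcal Z_A$, and $-\infty$ otherwise.
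So if the proposition fails, then for every $A$ there is $z_A\in\mathcal Z_A$ such that $y_A=\max\{1+z_A,0\}$ satisfies $\int gy_A<\beta/r$.

Choose $e\in\V^k$ with density $\prod_i(g(e_i)/\beta)$, and let $A(e)$ be its component.
Almost surely $\sum_iy_{A(e)}(e_i)\ge k$.
But given all entries except $e_i$, there are at most $r$ possibilities for $A(e)$ by Lemma~\ref{lem:comp}(b).
Each contributes at most $\int gy_A/\beta<1/r$ to the conditional expectation of $y_{A(e)}(e_i)$.
Hence $\mathbb E\,y_{A(e)}(e_i)<1$ for every $i$, a contradiction.
\end{proof}

The following proposition is our version of the reachability in~\cite{Han}.
The function $m_{v,w}$ measures how heavily each vertex is used when we exchange $v$ and $w$.
Put $K=12k^2r^2$.

\begin{proposition}\label{prop:reach}
There are a family $\C_0$ of at most $3r$ components and measurable functions $m_{v,w}(x)$ on $\V^3$ and $B(v,w)$ on $\V^2$ such that
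\begin{enumerate}
\item[(i)] $m_{v,w}=m_{w,v}$, $0\le m_{v,w}(x)\le B(v,w)$ and $\|B\|_2\le K$;
\item[(ii)] if $z$ is admissible for $\C_0$, then $z(v)+\int m_{v,w}z\ge0$ for almost every $(v,w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $v,w$ and color each $S\in\V^{k-1}$ by $\psi(S)=(\chi(Sv),\chi(Sw))$.
Starting from $S$, resample entries $1,\dots,k-1$ in turn, now conditioning on keeping the value of $\psi$.
Let $d_i$ be the measure of the set of allowed vertices at step $i$.
Given $\delta>0$, we abort as soon as some $d_i<\delta$.
The output $T$ then has the sub-probability density
\[
p^\delta_{S,v,w}(T)=\prod_{i=1}^{k-1}\frac{1\big[d_i\ge\delta\text{ and }\psi(T_1,\dots,T_i,S_{i+1},\dots,S_{k-1})=\psi(S)\big]}{d_i},
\]
where $0/0=0$.
This is jointly measurable and symmetric in $v,w$.
Each of its one-dimensional marginal densities is at most $1/\delta$, because the $i$th factor is at most $1/\delta$, does not involve $T_{i+1},\dots,T_{k-1}$, and has integral at most $1$ over $T_i$.

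Call $S$ \emph{$\delta$-good} for $(v,w)$ if $\int p^\delta_{S,v,w}\ge1/2$.
Suppose that $S$ is distributed according to $\mu$.
If we do not abort, each resampling preserves this distribution.
As $\psi$ takes at most $r^2$ values, we get $\mathbb P(d_i<\delta)\le r^2\delta$ for each $i$.
By Markov's inequality, $S$ fails to be $\delta$-good with probability at most $2kr^2\delta$.

Choose $(S^1,S^2,S^3)\in\V^{3(k-1)}$ at random and put $\delta_j=2^{-j}/(2kr^2)$.
Let $J(v,w)$ be the least $j\ge1$ such that one of $S^1,S^2,S^3$ is $\delta_j$-good for $(v,w)$.
Then $\mathbb P(J(v,w)>j)\le8^{-j}$ for all $j\ge0$, and so
\[
\mathbb E\,4^{J(v,w)}\le\sum_{j\ge1}4^j8^{-(j-1)}=8.
\]
Thus $\iint4^J\le9$ with positive probability.
By Lemma~\ref{lem:comp}(a),(b) and Fubini's theorem, we can fix such a choice in which every $S\in\{S^1,S^2,S^3\}$ also has the following two properties.
\begin{itemize}
\item There is a set $\C(S)$ of at most $r$ components whose union contains $Sv$ for almost every $v$.
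\item For almost every $(T,v)$, if $\chi(T_1,\dots,T_i,S_{i+1},\dots,S_{k-1},v)=\chi(Sv)$ for all $i\in[k-1]$, then $Tv$ and $Sv$ lie in the same component.
\end{itemize}

Let $\C_0=\C(S^1)\cup\C(S^2)\cup\C(S^3)$.
Given $(v,w)$ with $J=J(v,w)$ finite, take the first of the three tuples $S$ that is $\delta_J$-good, and normalize $p^{\delta_J}_{S,v,w}$ to a probability density $p_{v,w}$.
Let $m_{v,w}$ be the sum of its $k-1$ marginal densities.
On the null set where $J$ is infinite, put $m_{v,w}=0$.
Then
\[
m_{v,w}\le2(k-1)/\delta_J\le4k^2r^22^J=:B(v,w),
\]
which gives (i).
Almost every $(v,w,T)$ with $p_{v,w}(T)>0$ has $Tv\in\bigcup\C_0$.
So for admissible $z$, almost all these triples satisfy $z(v)+\sum_iz(T_i)\ge0$.
Integrating against $p_{v,w}(T)$ gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Take $\C_0$, $m$ and $B$ from Proposition~\ref{prop:reach}, and let $\alpha=1/(2K)$.

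\noindent\textbf{Reserve room for the exchanges.}
Put $h(x)=\alpha+\alpha\iint m_{v,w}(x)\,dv\,dw$.
Then $0\le h\le\alpha(1+K)\le1$.

\noindent\textbf{Cover greedily.}
Starting from $1-h$, apply Proposition~\ref{prop:greedy} $s=\lceil r\log(4K^4)\rceil$ times, each time subtracting the function $\ell$ obtained.
This gives components $A_1,\dots,A_s$ and functions $\ell_1,\dots,\ell_s,g$ with
\[
h+\ell_1+\dots+\ell_s+g=1,\qquad0\le g\le1,\qquad\int g\le e^{-s/r}\le\frac1{4K^4}.
\]
Let $\C=\C_0\cup\{A_1,\dots,A_s\}$.
Since $\log(4\cdot12^4)<11.4$ and $r\ge2$, we have $|\C|\le8r\log(kr)+15r$.

\noindent\textbf{Exchange.}
Covering the leftover $g$ with edges of $\C_0$ creates the excess load
\[
u(x)=\iint g(v)m_{v,w}(x)\,dv\,dw.
\]
By Cauchy--Schwarz, $0\le u\le\|g\|_2\|B\|_2\le\alpha$.
We spread this excess evenly by using the weights
\[
a(v,w)=\alpha+g(v)-u(v)+u(w)\ge0.
\]
Put $\bar u=\int u$.
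As $m_{v,w}$ is symmetric in $v$ and $w$, we have
\[
\int a(x,w)\,dw=\alpha+g(x)-u(x)+\bar u,\qquad\iint a(v,w)m_{v,w}(x)\,dv\,dw=h(x)-\alpha+u(x).
\]
Let $z$ be admissible for $\C$.
By Proposition~\ref{prop:reach}(ii),
\[
0\le\iint a(v,w)\Big(z(v)+\int m_{v,w}z\Big)dv\,dw=\int(h+g+\bar u)z.
\]
Adding the inequalities $\int\ell_jz\ge0$ gives $(1+\bar u)\int z\ge0$.
\end{proof}

\section{Connection}

We now return to the finite colorings.
A set $G\subseteq[n]^k$ is \emph{$t$-linked} if for all $e,f\in G$ there is $s\le t$ such that the number of $s$-walks from $e$ to $f$ is at least $n^{ks}/t$.
Such a set is monochromatic.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
For every component $A$ and every $\delta>0$ there are $t\in\mathbb N$ and sets $G_n\subseteq[n]^k$ such that $\mu(A\setminus[G_n])\le\delta$ and $G_n$ is $t$-linked for most $n$.
\end{lemma}

\begin{proof}
Let $[A_n]$ differ from $A$ by a null set.
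By Lemma~\ref{lem:comp}(c) there is $b\in\mathbb N$ such that the pairs $(e,f)\in A^2$ with $w_s(e,f)\le1/b$ for all $s\le b$ have measure less than $\delta\mu(A)^2/6$.
Call $(e,f)\in A_n^2$ \emph{bad} if for each $s\le b$ there are fewer than $n^{ks}/b$ $s$-walks from $e$ to $f$.
For most $n$ there are at most $\delta|A_n|^2/6$ bad pairs, and $|A_n|\ge\mu(A)n^k/2$.

Obtain $G_n$ from $A_n$ by deleting each tuple that is the first member of more than $|A_n|/3$ bad pairs, or the second member of more than $|A_n|/3$ bad pairs.
This deletes at most $\delta|A_n|$ tuples.
For $e,f\in G_n$, there are at least $|A_n|/3$ tuples $g\in A_n$ such that neither $(e,g)$ nor $(g,f)$ is bad.
At least a $1/b^2$ fraction of them share the same two walk lengths $s,s'\le b$.
So the number of $(s+s'+1)$-walks from $e$ to $f$ is at least $\mu(A)n^{k(s+s'+1)}/(6b^4)$, and $t=\lceil6b^4/\mu(A)\rceil$ works.
\end{proof}

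\section{Cycle cover}

The next lemma turns linked sets with a large fractional matching into cycles.

\begin{lemma}\label{lem:embed}
Given $m,t\in\mathbb N$ and $\gamma,\e\in(0,1)$, let $n$ be sufficiently large.
In an $r$-coloring of $K_n^{(k)}$, let $G\subseteq[n]^k$ be the union of $t$-linked sets $G^1,\dots,G^m$.
Suppose that $\sum_vy(v)\ge(1-\e)n/k$ for every $y:[n]\to[0,1]$ such that at most $\gamma n^k$ tuples $e\in G$ have $y(e)<1$.
Then at most $m$ vertex-disjoint monochromatic cycles cover at least $(1-3\e)n$ vertices.
\end{lemma}

\begin{proof}
Choose $1/n\ll1/L\ll1/M\ll\rho\ll\gamma,\e,1/m,1/t$.
Given a partition $V_1,\dots,V_p$ of $[n]$, a \emph{box} is a product $V_{i_1}\times\dots\times V_{i_k}$, where indices may repeat.
It is \emph{regular} if the density of $G$ in it changes by at most $\rho$ whenever each side is replaced by a subset of relative size at least $\rho$.
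There is a partition with $p\le M$ in which the irregular boxes have total size at most $\rho n^k$.
This is the weak regularity lemma, with its usual proof: as long as the condition fails, refining by the sides of one witness from each irregular box raises the mean square density by at least $\rho^{k+3}$.

Call a box \emph{useful} if it is regular, $G$ has density at least $2\rho$ in it, and its sides have size at least $\rho n/M$.
At most $(k+3)\rho n^k\le\gamma n^k$ tuples of $G$ lie outside the useful boxes.
Hence, if $y_1,\dots,y_p\in[0,1]$ satisfy $y_{i_1}+\dots+y_{i_k}\ge1$ for every useful box, then $\sum_iy_i|V_i|\ge(1-\e)n/k$.
By linear programming duality, there are weights $\omega_Q\ge0$ on the useful boxes $Q$ such that $\sum_Q\omega_Q\ge(1-\e)n/k$ and, for each $i$, the boxes with side $V_i$ have total weight at most $|V_i|$, counted with multiplicity.

A \emph{tile} is a product of $k$ disjoint $L$-sets that is contained in some $G^j$.
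We greedily choose vertex-disjoint tiles, $\lfloor(1-\rho)\omega_Q/L\rfloor$ of them in each useful box $Q$.
Throughout, at least a $\rho$ fraction of each $V_i$ is unused.
So some $G^j$ has density at least $\rho/m$ in the unused part of $Q$, and Lemma~\ref{lem:erdos} supplies the next tile.
There are at most $n/(kL)$ tiles, and they cover at least $(1-\rho)(1-\e)n-kLM^k\ge(1-2\e)n$ vertices.

Assign each tile to one $G^j$ containing it, and fix two disjoint tuples in the tile as its \emph{start} and \emph{end}.
For each $j$, order the tiles assigned to $G^j$ cyclically, and join the end of each tile to the start of the next by an $s$-walk with $s\le t$.
We require these walks to have no repeated vertex and to avoid each other and all starts and ends.
They may use other vertices of the tiles.
At most $(t+2)n/L$ vertices are forbidden at any time, so at most $(kt(t+2)/L+o(1))n^{ks}<n^{ks}/t$ walks are excluded, and a suitable walk exists.

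Delete the vertices of these walks from the tiles, and trim the sides of each tile to the size of its smallest side, keeping its start and end.
The tiles lose at most $ktn/L\le\e n$ vertices in total.
Each trimmed tile is spanned by a monochromatic path from its start to its end.
With the walks, these paths form at most one monochromatic cycle for each $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Suppose that the lemma fails, with $3\e$ in place of $\e$, for colorings $\chi_n$ with $n$ in an infinite set.
Form their limit as in Section~\ref{sec:limit}, and take $\C$ from Lemma~\ref{lem:frac}.

\begin{claim}\label{clm:robust}
There is $\gamma>0$ such that every measurable $y:\V\to[0,1]$ with $\mu\{e\in\bigcup\C:y(e)<1\}\le2\gamma$ satisfies $\int y>(1-\e)/k$.
\end{claim}

\begin{proof}
Otherwise there are functions $y_j$ with $\int y_j\le(1-\e)/k$ for which this measure is at most $2^{-j}$.
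By the Borel--Cantelli lemma, almost every $e\in\bigcup\C$ has $y_j(e)\ge1$ for all large $j$.
By weak compactness in $L^2$ and Mazur's lemma, there are finite convex combinations of $y_j,y_{j+1},\dots$ that converge in $L^2$ to some $y$ as $j\to\infty$.
A subsequence converges almost everywhere.
So $y-1/k$ is admissible for $\C$ and has negative integral, contrary to Lemma~\ref{lem:frac}.
\end{proof}

Apply Lemma~\ref{lem:conn} to each $A\in\C$ with $\delta=\gamma/|\C|$, and let $t$ be the largest of the resulting integers.
We obtain sets $G_n$ with $\mu(\bigcup\C\setminus[G_n])\le\gamma$ such that, for most $n$, $G_n$ is a union of $|\C|$ sets that are $t$-linked.

Suppose that for most $n$ some $y_n:[n]\to[0,1]$ has $\sum_vy_n(v)<(1-\e)n/k$, while at most $\gamma n^k$ tuples $e\in G_n$ have $y_n(e)<1$.
Then the limit of the $y_n$ contradicts Claim~\ref{clm:robust}.
So for most $n$, Lemma~\ref{lem:embed} applies to $G_n$ and gives at most $|\C|$ disjoint monochromatic cycles covering all but $3\e n$ vertices.
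This contradicts the choice of $\chi_n$.
\end{proof}

\section{The lower bound}

In this section we prove Theorem~\ref{thm:lower}.
Since every cycle has a spanning path, this completes the proof of Theorem~\ref{thm:main}.
Let $q=\lfloor r^{1/(k+1)}/2\rfloor$ and $R=q^{k+1}$.
For $i\in[k]$, write $i^+=i+1$ if $i<k$, and $k^+=1$.

\subsection{The coloring}
A \emph{history of stage $i$}, where $i\in[k+1]$, is a sequence $h=(t,a_1,\dots,a_{i-1})$ with $t=(t_1<\dots<t_k)\in[q]^k$ and $a_j=(a_{j1},\dots,a_{jk})\in[2q]^k$.
For $j\le i$ we write $h_j$ for its initial segment of stage $j$.
Each vertex $v$ receives a \emph{profile}, which consists of
\begin{itemize}
\item a \emph{type} $t(v)\in[q]$ and a \emph{label} in $\mathbb Z_R$;
\item for each history $h$ of stage at most $k$, a \emph{digit} $x_v(h)\in[q]$ and an injection $\pi_v^h:[q]\to[2q]$.
\end{itemize}
We distribute the $n$ vertices as evenly as possible among all profiles.
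Thus a property that holds for a uniformly random profile with probability $p$ holds for $pn+O_{k,r}(1)$ vertices.
The entries of a random profile are independent and uniform.

An edge is \emph{crowded} if two of its vertices have the same type, and \emph{transversal} otherwise.
We use disjoint sets of colors for the two kinds.

The \emph{core} of a crowded edge is the set of its vertices of the smallest repeated type.
The color of the edge records the sum of the labels in its core, and the multiplicities of the types that occur in the edge, listed in increasing order of type.
This uses at most $2^{k-1}R$ colors.

Write a transversal edge as $v_1\cdots v_k$ with $t(v_1)<\dots<t(v_k)$, and call $j$ the \emph{role} of $v_j$.
Start from the history $h_1$ given by these types.
For $i=1,\dots,k$, put
\[
a_{ij}=x_{v_j}(h_i)\quad(j\ne i),\qquad a_{ii}=\pi_{v_i}^{h_i}(a_{ii^+}),\qquad h_{i+1}=(h_i,a_i).
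\]
We call $h_{k+1}$ the \emph{transcript} of the edge.
The color of the edge consists of
\begin{equation}\label{eq:color}
\sum_jt(v_j)\bmod q\qquad\text{and}\qquad\sum_{j\ne i^+}a_{ij}\bmod2q\quad(i\in[k]).
\end{equation}
This uses at most $2^kR$ colors.
Altogether there are at most $2^{k+1}R\le r$ colors.

\begin{claim}\label{clm:rigid}
Along a monochromatic path of crowded edges, the type of the core and its set of labels are constant.
Along a monochromatic path of transversal edges, the transcript is constant.
\end{claim}

\begin{proof}
Let $S\cup\{u\}$ and $S\cup\{w\}$ be edges of the same color.
Suppose first that they are crowded.
They have equally many types, so either both or neither of $t(u),t(w)$ occur in $S$.
If neither does, the cores coincide.
If both do, then the equal lists of multiplicities force $t(u)=t(w)$.
In this case either the cores coincide, or they differ only in $u$ and $w$, whose labels must then be equal.

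Now suppose that the edges are transversal.
By~\eqref{eq:color} we have $t(u)=t(w)$, so $u$ and $w$ have the same role $j$ and the edges have the same $h_1$.
Assume that they have the same $h_i$.
If $j\ne i^+$, their vectors $a_i$ can differ only in the entry $a_{ij}$, which is determined by~\eqref{eq:color}.
If $j=i^+$, they can differ only in $a_{ii}$ and $a_{ii^+}$.
Here~\eqref{eq:color} determines $a_{ii}$, and then the injectivity of $\pi_{v_i}^{h_i}$ determines $a_{ii^+}$.
So the edges have the same $h_{i+1}$.
\end{proof}

\subsection{Uncovered vertices}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider $m\le r\log r/(2^{k+4}k^2)$ disjoint monochromatic paths.
As $r$ is large,
\begin{equation}\label{eq:m}
m\le\frac{R\log q}{4k}.
\end{equation}
Let $\mathcal F$ be the set of transcripts of the paths with transversal edges, so $|\mathcal F|\le m$ by Claim~\ref{clm:rigid}.
From now on we consider only histories that are initial segments of members of $\mathcal F$.

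A vertex $v$ \emph{fits} a history $h$ of stage $i$ \emph{in role $j$} if $t(v)=t_j$ and, for every $l<i$,
\[
a_{lj}=x_v(h_l)\ \text{ if }l\ne j,\qquad a_{jj}=\pi_v^{h_j}(a_{jj^+})\ \text{ if }l=j.
\]
For a random profile this has probability at most $q^{-i}$.
Each vertex of a transversal edge fits the transcript of that edge in its own role.

A \emph{row of stage $i\in[k]$} is a pair $(h,s)$, where $h$ is a history of stage $i$ and $s\in[q]$.
A later history \emph{passes through} this row if it extends $h$ and has $a_{ii^+}=s$.
The row is \emph{heavy} if more than $q^{k-i+1}/2$ members of $\mathcal F$ pass through it.
A transcript in $\mathcal F$ is \emph{light} if it passes through no heavy row, and a path is \emph{light} if it has a light transcript.

\noindent\textbf{The other paths cover few vertices.}
Let $(h,s)$ be a heavy row of stage $i$.
In any edge whose transcript passes through it, the vertex $v$ of role $i^+$ fits $h$ in that role and has $x_v(h)=s$.
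This event has probability at most $q^{-i-1}$.
There are at most $2m/q^{k-i+1}$ heavy rows of stage $i$, so over all stages these events have total probability at most $2km/(qR)$.
For a path with crowded edges, Claim~\ref{clm:rigid} gives a type and a label such that each of its edges has a vertex with this type and label.
That event has probability $1/(qR)$.

Hence there is a set $X$ of at most $(2k+1)mn/(qR)+O_{k,r}(1)$ vertices that meets every edge of every path that is not light.
A path on $p$ vertices contains $\lfloor p/k\rfloor$ disjoint edges.
So the paths that are not light, including those without edges, cover at most
\begin{equation}\label{eq:few}
k|X|+km\le\frac{k\log q}{q}\,n+O_{k,r}(1)
\end{equation}
vertices.

\noindent\textbf{The light paths miss many vertices.}
Let $v$ have a random profile.
We bound from below the probability that $v$ fits no light transcript in any role.
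Reveal $t(v)$.
In each history this leaves at most one possible role for $v$, namely the index $j$ with $t_j=t(v)$.
Next reveal $x_v(h)$ for every $h$ whose stage is smaller than this role.
Call a row $(h,s)$ of stage $i$ \emph{active} if $v$ fits $h$ in role $i$.
The revealed data determine the active rows, and a row of stage $i$ is active with probability at most $q^{-i}$.
If $v$ fits a transcript in role $i$, then the transcript passes through an active row of stage $i$.

For a row $\varrho$ of stage $i$, let $\lambda(\varrho)$ be $q^{-(k-i+1)}$ times the number of light transcripts through $\varrho$.
Then $\lambda(\varrho)\le1/2$.
Process the active rows one at a time.
For $\varrho=(h,s)$ of stage $i$, reveal $\pi_v^h(s)$ and the digits $x_v(h')$ of all later histories $h'$ through $\varrho$.
These digits have not been revealed before, since $h'$ determines the role of $v$ and so passes through only one active row.
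Given the past, they are independent and uniform, and $\pi_v^h(s)$ is independent of them and uniform on a set of more than $q$ values.
To fit a given transcript through $\varrho$, the vertex needs a prescribed value of $\pi_v^h(s)$ and $k-i$ prescribed digits.
So with conditional probability at least $1-\lambda(\varrho)\ge e^{-2\lambda(\varrho)}$, it fits no light transcript through $\varrho$.

Let $\Lambda$ be the sum of $\lambda(\varrho)$ over the active rows.
Each transcript passes through one row of each stage, so
\[
\mathbb E\Lambda\le\sum_{i=1}^km\,q^{-i}q^{-(k-i+1)}=\frac{km}R.
\]
By Jensen's inequality and~\eqref{eq:m}, the probability that $v$ fits no light transcript is at least
\[
\mathbb Ee^{-2\Lambda}\ge e^{-2km/R}\ge q^{-1/2}.
\]
Such vertices lie on no light path.
By~\eqref{eq:few}, the number of vertices on none of the $m$ paths is therefore at least
\[
\Big(q^{-1/2}-\frac{k\log q}q\Big)n-O_{k,r}(1)\ge\frac12q^{-1/2}n\ge\frac12r^{-1/(2k+2)}n.\qedhere
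\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCM} P.~Allen, J.~B\"ottcher, O.~Cooley and R.~Mycroft. Tight cycles and regular slices in dense hypergraphs. \emph{J. Combin. Theory Ser. A}, 149:30--100, 2017.

\bibitem{BL} D.~Bandyopadhyay and A.~Lo. Polynomial bounds for monochromatic tight cycle partition in $r$-edge-coloured $K_n^{(k)}$. arXiv:2408.17176.

\bibitem{BT} S.~Bessy and S.~Thomass\'e. Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture. \emph{J. Combin. Theory Ser. B}, 100:176--180, 2010.

\bibitem{BCFPS} S.~Bustamante, J.~Corsten, N.~Frankl, A.~Pokrovskiy and J.~Skokan. Partitioning edge-colored hypergraphs into few monochromatic tight cycles. \emph{SIAM J. Discrete Math.}, 34:1460--1471, 2020.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov. Ramsey numbers of sparse hypergraphs. \emph{Random Structures Algorithms}, 35:1--14, 2009.

\bibitem{ES} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.}, 231:1731--1772, 2012.

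\bibitem{ESSS} M.~Elekes, D.~T. Soukup, L.~Soukup and Z.~Szentmikl\'ossy. Decompositions of edge-colored infinite complete graphs into monochromatic paths. \emph{Discrete Math.}, 340:2053--2069, 2017.

\bibitem{Er} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{EGP} P.~Erd\H os, A.~Gy\'arf\'as and L.~Pyber. Vertex coverings by monochromatic cycles and trees. \emph{J. Combin. Theory Ser. B}, 51:90--95, 1991.

\bibitem{FS} J.~Fox and B.~Sudakov. Dependent random choice. \emph{Random Structures Algorithms}, 38:68--99, 2011.

\bibitem{Gy} A.~Gy\'arf\'as. Vertex covers by monochromatic pieces -- a survey of results and problems. \emph{Discrete Math.}, 339:1970--1977, 2016.

\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy and E.~Szemer\'edi. An improved bound for the monochromatic cycle partition number. \emph{J. Combin. Theory Ser. B}, 96:855--873, 2006.

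\bibitem{Han} J.~Han. Covering $3$-uniform hypergraphs by vertex-disjoint tight paths. arXiv preprint, March 2020.

\bibitem{LW} H.~Li and L.~Wang. Superlinear lower bounds for monochromatic path partitions. arXiv:2608.09895.

\bibitem{LP} A.~Lo and V.~Pfenninger. Almost partitioning every $2$-edge-coloured complete $k$-graph into $k$ monochromatic tight cycles. \emph{Innov. Graph Theory}, 1:1--19, 2024.

\bibitem{Lu} T.~\L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. \emph{J. Combin. Theory Ser. B}, 75:174--187, 1999.

\bibitem{Pf} V.~Pfenninger. On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture. arXiv:2406.14468.

\bibitem{Po} A.~Pokrovskiy. Partitioning edge-coloured complete graphs into monochromatic cycles and paths. \emph{J. Combin. Theory Ser. B}, 106:70--97, 2014.

\bibitem{Sa} G.~N. S\'ark\"ozy. Improved monochromatic loose cycle partitions in hypergraphs. \emph{Discrete Math.}, 334:52--62, 2014.

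\bibitem{Si} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.}, 8:171--176, 1958.

\end{thebibliography}
\end{document}
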